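\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tC}{\tilde{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Quantum periodicity and opposite corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Hernandez's theorem that the quantum
$T$-system of type $A_n\times A_\ell$ with spiral boundary conditions is
half-periodic. A telescoping sum proves the half-periodicity at one corner of
the rectangle. This is enough because, as a result of noncommutativity, a
solution is determined by its values at that corner.
\end{abstract}

\maketitle

\tableofcontents

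\section{Introduction}

The $T$-system of type $A$ \cite{KNS} is the recurrence
\begin{equation}\label{tsys}
T_{a,b}(u-1)T_{a,b}(u+1)=T_{a-1,b}(u)T_{a+1,b}(u)+T_{a,b+1}(u)T_{a,b-1}(u).
\end{equation}
When $(a,b)$ is confined to a rectangle, with suitable boundary values, its
solutions are periodic in $u$. This phenomenon goes back to Zamolodchikov
\cite{Z}. It has been proved with determinants \cite{V,IIKNS}, with perfect
matchings \cite{Hen}, with networks \cite{DK2} and, for all pairs of Dynkin
diagrams, with cluster categories \cite{K}. See \cite{C} for a recent general
half-periodicity theorem.

Hernandez \cite{H} proved the half-periodicity of a quantum version of
\eqref{tsys}. He identifies the solution with $q,t$-characters of evaluation
modules of a quantum affine algebra. This requires the quantum $T$-system for
Kirillov--Reshetikhin modules \cite{N,HL}, together with a second family of
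relations obtained by classifying dominant monomials. He also points to another
route, through the commutative theorem and the comparison of quantum and
classical cluster algebras. That comparison \cite{BZ} rests on the quantum
Laurent phenomenon. For related work, see \cite{DK1} on the quantum system of
type $A_1$ and \cite{L} on the cyclic shift of quantum Grassmannians.

In this note we deduce the theorem directly from the recurrence. Once we have
checked that the relevant variables quasi-commute, there are two steps.
\begin{itemize}
\item The recurrence says that a certain flow on the rectangle is conserved,
except at two opposite corners. Summing gives
$T_{1,1}(u)=T_{n,\ell}(u+n+\ell+2)$.
\item The recurrence writes $T_{a,b}(u+1)$ as a sum of two eigenvectors for the
conjugation by $T_{a,b}(u-1)$, with different eigenvalues. So the sum
determines both of its terms, and the sequence $T_{1,1}$ determines all the
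other sequences $T_{a,b}$.
\end{itemize}
We never have to solve the system. We use no representation theory, no
determinantal identities, no Laurent phenomenon, and not the commutative
theorem, which we obtain as a corollary. The description of the solution by
characters in \cite{H} is not recovered.

The closest argument we know is that of Grinberg and Roby \cite{GR} for a
different recurrence, noncommutative birational rowmotion. They also begin
with a corner, and our first step is an analogue of theirs. To go beyond the
corner they need sums over paths and their ``conversion lemma''. Here the
second step takes the place of all this. That conjugation separates the two
terms of a quantum exchange relation is implicit in \cite{BZ}, but we have not
seen it used to prove periodicity.

The results are stated in Section \ref{statement}. Section \ref{qc} deals with
quasi-commutation and Section \ref{corners} with the flow. In Section
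\ref{proof} we carry out the second step and pass to the commutative limit.

\section{Periodicity and quantum periodicity}\label{statement}

The setting and the two theorems below are those of \cite[Section 2]{H}.

\subsection{Periodicity}

Fix $n,\ell\geq 1$ and put $I=\{1,\dots,n\}$, $J=\{1,\dots,\ell\}$,
$N=n+\ell+2$ and
$$\Lambda=\{(a,b,u)\in I\times J\times\ZZ\mid a+b+u\in 2\ZZ\}.$$
The unknowns $T_{a,b}(u)$ are indexed by $\Lambda$, and we call $u$ the time.
We also write
$$T^s_{a,b}=T_{a,b}(a+b-2+2s)\qquad(s\in\ZZ).$$
In this notation \eqref{tsys} reads
$$T^s_{a,b}T^{s+1}_{a,b}=T^{s+1}_{a-1,b}T^s_{a+1,b}+T^s_{a,b+1}T^{s+1}_{a,b-1}.$$
Take indeterminates $X_{a,b}$ for $a\in I$ and $0\leq b\leq\ell$. The
$\F_a=X_{a,0}$ are called coefficients. Extend them to an $N$-periodic sequence
$(\F_j)_{j\in\ZZ}$ with $\F_j=1$ for $n+1\leq j\leq N$. The initial conditions
are
\begin{equation}\label{init}
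T^0_{a,b}=X_{a,b}\qquad((a,b)\in I\times J).
\end{equation}
The spiral boundary conditions are, for $0\leq a\leq n+1$ and
$0\leq b\leq\ell+1$,
\begin{equation}\label{spiral}
T^s_{0,b}=T^s_{a,\ell+1}=\F_s,\qquad T^s_{a,0}=\F_{s+a},\qquad
T^s_{n+1,b}=\F_{s+b+n+1}.
\end{equation}
These are the conditions of \cite{H} written in terms of $s$. They agree with
each other at the four corners.

\begin{thm}\label{classical}
Let the $T_{a,b}(u)$ be the rational functions in commuting variables $X_{a,b}$
defined by \eqref{tsys}, \eqref{init} and \eqref{spiral}. Then
\begin{equation}\label{half}
T_{a,b}(u)=T_{n+1-a,\ell+1-b}(u+N)\qquad((a,b,u)\in\Lambda).
\end{equation}
In particular $T_{a,b}(u+2N)=T_{a,b}(u)$.
\end{thm}

\subsection{Quantum periodicity}

Let $E=(\delta_{|a-c|,1})_{a,c\in I}$. The quantized Cartan matrix
$(z+z^{-1})\mathrm{Id}-E$ has inverse
$\sum_{k\geq0}(z+z^{-1})^{-k-1}E^k$, which we expand as a power series in $z$.
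Let $\tC_{a,c}(m)$ be the coefficient of $z^m$ in its $(a,c)$ entry, and set it
to $0$ if $a$ or $c$ is $0$ or $n+1$. It is symmetric in $a,c$, it vanishes
for $m\leq|a-c|$, and for $a,c\in I$ it satisfies
\begin{equation}\label{cartan}
\tC_{a,c}(m-1)+\tC_{a,c}(m+1)-\tC_{a-1,c}(m)-\tC_{a+1,c}(m)
=\delta_{a,c}\delta_{m,0}.
\end{equation}
The quantum torus $\mathcal{T}_t$ is the $\ZZ[t^{\pm1/2}]$-algebra generated by
the $X_{a,b}^{\pm1}$ ($a\in I$, $0\leq b\leq\ell$) with relations
\begin{equation}\label{torus}
X_{a,b}*X_{c,d}=t^{\gamma(a,b;c,d)-\gamma(c,d;a,b)}X_{c,d}*X_{a,b},
\end{equation}
where
$$\gamma(a,b;c,d)=\sum_{e=d}^{\ell}\tC_{a,c}(2e-2b+c-a+1).$$
Let $K_t$ be its skew field of fractions. The bar involution is the
anti-automorphism of $K_t$ which fixes the $X_{a,b}$ and inverts $t^{1/2}$.

\begin{thm}\label{quantum}
Let the $T_{a,b}(u)\in K_t$ be bar-invariant and satisfy \eqref{init},
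\eqref{spiral} and, for $(a,b,u+1)\in\Lambda$,
\begin{multline}\label{qsys}
T_{a,b}(u-1)*T_{a,b}(u+1)\\
\in t^{\ZZ/2}\,T_{a-1,b}(u)*T_{a+1,b}(u)+t^{\ZZ/2}\,T_{a,b+1}(u)*T_{a,b-1}(u).
\end{multline}
Then \eqref{half} holds. In particular $T_{a,b}(u+2N)=T_{a,b}(u)$.
\end{thm}

From now on $T$ denotes such a family. Its existence is not needed for Theorem
\ref{quantum}, and is proved in Section \ref{limit}.

\section{Quasi-commuting variables}\label{qc}

This section is the only place where the relations \eqref{torus} enter the
proof of Theorem \ref{quantum}. Its outcome is Proposition \ref{exchange}.

\subsection{Normalized products}

Nonzero elements $x,y\in K_t$ \emph{quasi-commute} if
$x*y=t^{\langle x,y\rangle}y*x$ for an integer $\langle x,y\rangle$. This
exponent is additive with respect to products in each argument. If
$x_1,\dots,x_k$ are bar-invariant and quasi-commute pairwise, then
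$$[x_1\cdots x_k]=t^{-\frac12\sum_{i<j}\langle x_i,x_j\rangle}\,x_1*\cdots*x_k$$
is the only bar-invariant element of $t^{\ZZ/2}x_1*\cdots*x_k$. Inside brackets
we may therefore reorder factors, write fractions and cancel. We shall use
three simple facts.
\begin{itemize}
\item[(a)] If $[xw]=[yw]$ then $x=y$. Indeed $x$ and $y$ are bar-invariant and
differ by a power of $t^{1/2}$.
\item[(b)] Given $x$, an element of $K_t$ has at most one decomposition as a
sum of elements quasi-commuting with $x$ with distinct exponents. Indeed the
terms are eigenvectors of the $\QQ(t^{1/2})$-linear map $y\mapsto x^{-1}*y*x$,
with distinct eigenvalues.
\item[(c)] If $w,x,y,z$ are bar-invariant, $x=y+z$, and $w$ quasi-commutes with
$x$, $y$ and $z$, then $[xw]=[yw]+[zw]$. Indeed the three exponents are equal
by (b).
\end{itemize}

\subsection{Monomials in the initial variables}

The normalized Laurent monomials in the $X_{a,b}$ form an abelian group under
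$(m,m')\mapsto[mm']$. We omit the brackets when computing in this group. Put
$X_{0,b}=X_{a,\ell+1}=1$, and define $X_{a,b}$ for all $a\in\ZZ$ and
$0\leq b\leq\ell+1$ by
$$X_{a+n+1,b}=X_{a,b}\,\F_{a+b+n+1}/\F_a.$$
Then $X_{n+1,b}=1$, and $X_{a,0}=\F_a$ and $X_{a,\ell+1}=1$ for all $a$. Hence
the monomials
$$M^s_{a,b}=\F_s\,X_{s+a,b}/X_{s,b}$$
satisfy the same conditions \eqref{init} and \eqref{spiral} as the $T^s_{a,b}$.
They also satisfy
\begin{equation}\label{wave}
M^s_{a,b}M^{s+1}_{a,b}=M^{s+1}_{a-1,b}M^s_{a+1,b}.
\end{equation}
They will serve to keep track of commutation exponents.

Let $Y_{a,b}=X_{a,b}/X_{a,b+1}$ for $0\leq b\leq\ell$. For $b\in J$ let
$$U_{a,b}=\frac{Y_{a,b}}{Y_{a+1,b-1}},\qquad
A_{a,b}=\frac{U_{a,b}}{U_{a-1,b}}=\frac{Y_{a,b}Y_{a,b-1}}{Y_{a-1,b}Y_{a+1,b-1}}.$$
Since $Y_{a+n+1,b}/Y_{a,b}$ depends only on $a+b$, the monomial $U_{a,b}$ is
$(n+1)$-periodic in $a$. Below, congruences are taken modulo $n+1$.

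\begin{lem}\label{AX}
For $a,c\in\ZZ$, $b\in J$ and $0\leq d\leq\ell$ we have
$$\langle A_{a,b},X_{c,d}\rangle
=2\delta_{b,d}\,(\delta_{a\equiv0}-\delta_{a\equiv c}).$$
\end{lem}

\begin{proof}
First let $c\in I$. By the vanishing properties of $\tC$, formula \eqref{torus}
remains true for $0\leq a\leq n+1$ and $0\leq b\leq\ell+1$. So for
$0\leq i\leq n+1$, $0\leq j\leq\ell$ and $k=i+2j$,
$$\langle Y_{i,j},X_{c,d}\rangle
=\tC_{i,c}(c+2\ell+1-k)-\tC_{i,c}(c+2d-1-k)-\tC_{i,c}(k-c-2d+1).$$
Let $a\in I$ and $m=a+2b-1$. The factors of $A_{a,b}$ have $(i,k)=(a,m\pm1)$ in
the numerator and $(i,k)=(a\pm1,m)$ in the denominator. Applying \eqref{cartan}
to each of the three terms gives
$$\langle A_{a,b},X_{c,d}\rangle
=\delta_{a,c}(\delta_{b,\ell+1}-\delta_{b,d}-\delta_{b,d})
=-2\delta_{a,c}\delta_{b,d}.$$
The case $d=0$ shows that $A_{a,b}$ commutes with the coefficients. As
$X_{0,d}=1$, the lemma follows for $a\in I$ and all $c$. Finally, both sides
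are $(n+1)$-periodic in $a$ and sum to zero over a period.
\end{proof}

\subsection{Slices}

A \emph{slice} is a map $\sigma:I\times J\to\ZZ$ which drops by $0$ or $1$ when
$a$ or $b$ increases by $1$. This means that the times of neighbouring elements
$T^{\sigma(a,b)}_{a,b}$ differ by $\pm1$. These elements, together with all the
boundary values, are the \emph{variables} of $\sigma$.

Two slices are \emph{adjacent} if they differ at a single point $(a,b)$, where
they take values $s$ and $s+1$. In that case $T^{s+1}_{a-1,b}$, $T^s_{a+1,b}$,
$T^{s+1}_{a,b-1}$ and $T^s_{a,b+1}$ are variables of both. For example, the
points of $\Lambda$ of times $u$ and $u+1$ define a slice $\sigma_u$. Moving
any one of them from time $u$ to $u+2$, or from time $u+1$ to $u-1$, gives an
adjacent slice.

\begin{lem}\label{RM}
Let $\sigma,\sigma'$ be adjacent slices with $\sigma(a,b)=s$ and
$\sigma'(a,b)=s+1$. Put
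$R=M^{s+1}_{a-1,b}M^s_{a+1,b}/(M^{s+1}_{a,b-1}M^s_{a,b+1})$. Then
$$\langle R,M^s_{a,b}\rangle=-2,\qquad\langle R,M^{s+1}_{a,b}\rangle=2,$$
and $R$ commutes with the coefficients and with $M^{\sigma(c,d)}_{c,d}$ for
$(c,d)\neq(a,b)$.
\end{lem}

\begin{proof}
By \eqref{wave} we have $R=U_{s+a,b}/U_{s,b}=A_{s+1,b}\cdots A_{s+a,b}$. So by
Lemma \ref{AX}, $R$ commutes with the coefficients and
$$\langle R,M^e_{c,d}\rangle=2\delta_{b,d}\,(\chi(e)-\chi(e+c)),$$
where $\chi$ is the indicator function of $\{s+1,\dots,s+a\}+(n+1)\ZZ$. This
gives the two stated values, and $0$ if $d\neq b$. Now let $c\neq a$ and
$e=\sigma(c,b)=\sigma'(c,b)$. Since both $\sigma$ and $\sigma'$ are slices,
$$s+1\leq e<e+c\leq s+a\ \text{ if }c<a,\qquad
e\leq s<s+a<e+c\ \text{ if }c>a.$$
In the first case $\chi(e)=\chi(e+c)=1$. In the second case
$\chi(e)=\chi(e+c)=0$, because $c\leq n$.
\end{proof}

\begin{prop}\label{exchange}
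{\rm(i)} The variables of any slice are nonzero and quasi-commute pairwise,
with the same exponents as the corresponding monomials $M^s_{a,b}$.

{\rm(ii)} Let $(a,b,u+1)\in\Lambda$, $\epsilon=\pm1$, $x=T_{a,b}(u-\epsilon)$
and
$$P=[T_{a-1,b}(u)T_{a+1,b}(u)/x],\qquad Q=[T_{a,b-1}(u)T_{a,b+1}(u)/x].$$
Then $T_{a,b}(u+\epsilon)=P+Q$ and
$\langle Q,x\rangle=\langle P,x\rangle+2\epsilon$.
\end{prop}

\begin{proof}
Suppose that (i) holds for a slice, and that an adjacent slice has
$x'=T_{a,b}(u+\epsilon)$ in place of $x=T_{a,b}(u-\epsilon)$. Lemma \ref{RM}
gives $\langle Q,x\rangle=\langle P,x\rangle+2\epsilon$, so $P$ and $Q$ are
linearly independent over $\QQ(t^{1/2})$. By \eqref{qsys} we have
$x'=t^iP+t^jQ$ for some $i,j\in\ZZ/2$. As $x'$, $P$ and $Q$ are bar-invariant,
$i=j=0$. Thus $x'=P+Q\neq0$. For every other variable $y$ of the slice, Lemma
\ref{RM} gives $\langle P,y\rangle=\langle Q,y\rangle$. So $x'$ quasi-commutes
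with $y$ with exponent $\langle P,y\rangle$, which is the required one by
\eqref{wave}. This proves (i) for the adjacent slice, and (ii) for this pair of
slices.

Statement (i) holds for the zero slice, so it remains to join any slice
$\sigma\neq0$ to it. If $\sigma$ has a positive value, take a point where
$\sigma$ is maximal, with $a+b$ as large as possible, and subtract $1$ there.
Otherwise take a point where $\sigma$ is minimal, with $a+b$ as small as
possible, and add $1$ there. In both cases we get an adjacent slice with
smaller $\sum|\sigma(a,b)|$.
\end{proof}

\begin{rem}
The ingredients of this section are known in substance. For $a,c\in I$, Lemma
\ref{AX} is the usual compatibility relation in the quantum torus of
$q,t$-characters (compare \cite{HL,B}). For $0\leq s\leq n+1-a$, the
$M^s_{a,b}$ are the highest monomials of the evaluation modules of \cite{H}.
The induction on slices is quantum mutation \cite{BZ}, as used in \cite{DK1}.
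Bar-invariance already serves in \cite{H} to fix the powers of $t$.
\end{rem}

\section{Relations between opposite corners}\label{corners}

We now prove \eqref{half} for $(a,b)=(1,1)$.

\begin{thm}\label{corner}
For all $s\in\ZZ$ we have $T^{s-1}_{1,1}=T^{s+1}_{n,\ell}$. Equivalently,
$T_{1,1}(u)=T_{n,\ell}(u+N)$ for all even $u$.
\end{thm}

\begin{proof}
For $0\leq a\leq n$ and $0\leq b\leq\ell$, put
$$D_{a,b}=\left[\frac{T^{s+1}_{a,b}\,T^{s-1}_{a+1,b+1}}
{T^s_{a+1,b}\,T^s_{a,b+1}}\right],$$
$$V_{a,b}=\left[\frac{T^{s+1}_{a-1,b}\,T^{s-1}_{a+1,b+1}}
{T^s_{a,b}\,T^s_{a,b+1}}\right]\ (a\geq1),\qquad
H_{a,b}=\left[\frac{T^{s+1}_{a,b-1}\,T^{s-1}_{a+1,b+1}}
{T^s_{a,b}\,T^s_{a+1,b}}\right]\ (b\geq1),$$
and $V_{0,b}=V_{n+1,b}=H_{a,0}=H_{a,\ell+1}=0$. The brackets make sense by
Proposition \ref{exchange}(i). Indeed, for $u=a+b-2+2s$, every factor except
$T^{s+1}_{a,b}$ is a variable of $\sigma_u$, and $T^{s+1}_{a,b}$ either is a
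boundary value or replaces $T^s_{a,b}$ in an adjacent slice. We claim that
\begin{align}
D_{a,b}&=V_{a,b}+H_{a,b}&&\text{if }(a,b)\neq(0,0),\label{in}\\
D_{a,b}&=V_{a+1,b}+H_{a,b+1}&&\text{if }(a,b)\neq(n,\ell).\label{out}
\end{align}
In other words, $D_{a,b}$ is both the flow into $(a,b)$ and the flow out of it.

Away from the boundary, both formulas are the recurrence itself. For
\eqref{in} with $a,b\geq1$, and for \eqref{out} with $a<n$ and $b<\ell$,
Proposition \ref{exchange}(ii) gives respectively
\begin{align*}
T^{s+1}_{a,b}&=[T^{s+1}_{a-1,b}T^s_{a+1,b}/T^s_{a,b}]
+[T^{s+1}_{a,b-1}T^s_{a,b+1}/T^s_{a,b}],\\
T^{s-1}_{a+1,b+1}&=[T^s_{a,b+1}T^{s-1}_{a+2,b+1}/T^s_{a+1,b+1}]
+[T^s_{a+1,b}T^{s-1}_{a+1,b+2}/T^s_{a+1,b+1}].
\end{align*}
By (c) we may substitute these in $D_{a,b}$, which yields \eqref{in} and
\eqref{out}.

In the remaining cases one term on the right is zero, and \eqref{spiral} gives
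\begin{align*}
D_{0,b}&=[\F_{s+1}T^{s-1}_{1,b+1}/(\F_sT^s_{1,b})]=H_{0,b}&&(b\geq1),\\
D_{a,0}&=[T^{s-1}_{a+1,1}/T^s_{a,1}]=V_{a,0}&&(a\geq1),\\
D_{n,b}&=[T^{s+1}_{n,b}/T^s_{n,b+1}]=H_{n,b+1}&&(b<\ell),\\
D_{a,\ell}&=[\F_{s-1}T^{s+1}_{a,\ell}/(\F_sT^s_{a+1,\ell})]=V_{a+1,\ell}&&(a<n).
\end{align*}
This proves the claim.

The right-hand sides of \eqref{in} add up to the sum of all the $V_{a,b}$ and
$H_{a,b}$, and so do those of \eqref{out}. Hence $D_{0,0}=D_{n,\ell}$. By
\eqref{spiral} this reads $[T^{s-1}_{1,1}/\F_s]=[T^{s+1}_{n,\ell}/\F_s]$, and
(a) finishes the proof.
\end{proof}

\section{Proof of periodicity}\label{proof}

\subsection{The quantum case}

\begin{proof}[Proof of Theorem \ref{quantum}]
Put $T'_{a,b}(u)=T_{n+1-a,\ell+1-b}(u+N)$, that is,
$$(T')^s_{a,b}=T^{s+a+b}_{n+1-a,\ell+1-b}.$$
Call $(a,b)$ \emph{good} if the sequences $T_{a,b}$ and $T'_{a,b}$ coincide.
The points $(0,b)$ and $(a,0)$ are good by \eqref{spiral}, and $(1,1)$ is good
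by Theorem \ref{corner}.

Let $(a,b)\in I\times J$ be good, let $(a,b,u+1)\in\Lambda$, and put
$x=T_{a,b}(u-1)=T'_{a,b}(u-1)$. Apply Proposition \ref{exchange}(ii), with
$\epsilon=1$, at $(a,b,u)$ and at $(n+1-a,\ell+1-b,u+N)$. We get
$$P+Q=T_{a,b}(u+1)=T'_{a,b}(u+1)=P'+Q',$$
where $P',Q'$ are defined like $P,Q$ with $T'$ in place of $T$. Moreover
$\langle P,x\rangle<\langle Q,x\rangle$ and
$\langle P',x\rangle<\langle Q',x\rangle$. By (b), $P=P'$ and $Q=Q'$:
\begin{align*}
[T_{a-1,b}(u)T_{a+1,b}(u)/x]&=[T'_{a-1,b}(u)T'_{a+1,b}(u)/x],\\
[T_{a,b-1}(u)T_{a,b+1}(u)/x]&=[T'_{a,b-1}(u)T'_{a,b+1}(u)/x].
\end{align*}
By (a), if $(a-1,b)$ is good then so is $(a+1,b)$, and if $(a,b-1)$ is good
then so is $(a,b+1)$. By induction on $a+b$, every point of $I\times J$ is
good. This is \eqref{half}, and applying it twice gives the period $2N$.
\end{proof}

\subsection{Existence and the commutative case}\label{limit}

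\begin{proof}[Proof of Theorem \ref{classical}]
We construct a family as in Theorem \ref{quantum} which specializes at
$t^{1/2}=1$ to the commutative solution.

The element $\pi=t^{1/2}-1$ is central, and $\mathcal{T}_t/\pi\mathcal{T}_t$ is
the commutative Laurent polynomial ring. The set
$S=\mathcal{T}_t\setminus\pi\mathcal{T}_t$ satisfies the Ore condition. Indeed,
given $f\in\mathcal{T}_t$ and $g\in S$, write $g'*f=f'*g$ in $\mathcal{T}_t$
with $g'\neq0$. As long as $\pi$ divides $g'$, it also divides $f'$ and can be
cancelled. So the specialization extends to the subring
$\mathcal{O}=S^{-1}\mathcal{T}_t$ of $K_t$, and an element of $\mathcal{O}$
with nonzero specialization is invertible in $\mathcal{O}$.

Start from \eqref{init} and \eqref{spiral}. For $s\geq0$, in order of
increasing $s$ and then of increasing $a+b$, define
$$T^{s+1}_{a,b}=(T^s_{a,b})^{-1}*
\bigl(t^i\,T^{s+1}_{a-1,b}*T^s_{a+1,b}+t^j\,T^s_{a,b+1}*T^{s+1}_{a,b-1}\bigr).$$
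Here $i,j\in\ZZ/2$ are the exponents which make both terms of the product
bar-invariant when $T$ is replaced by $M$. For $s<0$, define $T^s_{a,b}$
likewise in decreasing order, with a factor $(T^{s+1}_{a,b})^{-1}$ on the right
instead of $(T^s_{a,b})^{-1}$ on the left. By induction, each new element lies
in $\mathcal{O}$ and specializes to the corresponding term of the commutative
solution. That term is subtraction-free, hence nonzero, so all the inverses
exist in $\mathcal{O}$. By construction \eqref{qsys} holds.

To see that this family is bar-invariant, run the induction in the proof of
Proposition \ref{exchange}, adding bar-invariance to statement (i). Every slice
is reached from the zero slice by steps which move one value away from $0$. At
such a step $x'=P+Q$ holds by our choice of $i$ and $j$, so $x'$ is
bar-invariant, and the rest of the step is unchanged. Theorem \ref{quantum} now
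applies, and we specialize \eqref{half}.
\end{proof}

\begin{ex}
Let $n=1$ and $\ell=2$, and write $X_b=X_{1,b}$. Then $N=5$, the coefficient
$\F_1$ is central, and $\langle X_2,X_1\rangle=2$. For $s=0$, the flow of
Section \ref{corners} passes from $a=0$ to $a=1$ through $V_{1,0}$, $V_{1,1}$
and $V_{1,2}$. Therefore
$$T_{1,1}(-2)=\left[\frac{1}{X_1}\right]+\left[\frac{\F_1}{X_1X_2}\right]
+\left[\frac{\F_1}{X_2}\right]=T_{1,2}(3).$$
The two terms of $T_{1,1}(2)=[\F_1/X_1]+[X_2/X_1]$ quasi-commute with
$T_{1,1}(0)=X_1$ with exponents $0$ and $2$. Separating them recovers the
neighbouring variable from the corner:
$$T_{1,2}(1)=\frac{T_{1,1}(2)*T_{1,1}(0)-T_{1,1}(0)*T_{1,1}(2)}{t-t^{-1}}.$$
\end{ex}

\end{document}
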